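\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\wep}{Weil-Petersson }
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Weil-Petersson metric on Blaschke products]{Cusp constants and the K\"ahler condition for the Weil-Petersson metric on Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}

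\begin{abstract}
We study McMullen's \wep metric on the space of Blaschke products of degree $d$. For $d=2$ we compute the limiting norm of the gradient of the square root of the systole at every cusp $e^{2\pi ip/q}$, and the asymptotic distance to that cusp along the radius. The answer is a strictly monotone function of $q$. This disproves Ivrii's conjecture that the cusp constants are universal.

The formula behind the computation also shows that the metric is not K\"ahler for any $d\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\sB_d$ be the space of marked Blaschke products of degree $d\geq 2$ which fix the origin. Mating with $z^d$ embeds $\sB_d$ into the space of polynomials and gives it a complex structure. McMullen \cite{McM08} expressed the \wep metric of Teichm\"uller space in thermodynamic terms, and used the same expression to define a \wep metric on $\sB_d$. He-Lee-Park \cite{HLP25} showed that it induces a genuine distance. See \cite{HLP24} for a survey, and \cite{HN23} for other hyperbolic components.

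The classical metric is K\"ahler \cite{Ahl61}, and its behavior near the boundary does not depend on the topology of the surface. Wolpert \cite{Wol08} showed that $\|\nabla\sqrt{\ell}\|^2_{wp}\to\frac1{2\pi}$ when the length $\ell$ of a simple closed geodesic goes to $0$, and that the distance to the corresponding stratum is asymptotic to $\sqrt{2\pi\ell}$. Wu \cite{Wu19} proved that the square root of the systole is Lipschitz on the whole of Teichm\"uller space, with a universal constant. We ask whether the K\"ahler property and the universality of the boundary constant survive on $\sB_d$.

The space $\sB_2$ consists of the maps $f_a(z)=z\frac{z+a}{1+\bar az}$ with $|a|<1$, and may be viewed as the main cardioid of the Mandelbrot set. Put $a=e^{2\pi i\tau}$ and write the metric as $\omega(\tau)|d\tau|$. The quotient torus of the attracting fixed point, scaled to have area one, has \textsl{systole}
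\[\sys(\tau)=\min_{(p,q)\in\mathbb{Z}^2\setminus\{0\}}\frac{|q\tau-p|}{\sqrt{\im\tau}}.\]
Ivrii \cite{Ivr} compared $\omega$ with the modular invariant metric
\[\rho(\tau)|d\tau|=\min\{1,\sqrt{\sys(\tau)}\}\,\frac{|d\tau|}{\im\tau},\]
which he denotes by $\rho_{1/4}$. Wherever $\sys<1$ we have
\begin{equation}\label{grad}
\|\nabla\sqrt{\sys}\|_{wp}=\frac{\rho}{4\omega}.
\end{equation}
He proved that for every reduced fraction $p/q$ the limit
\[C_q:=\lim_{t\to0^+}\frac{\omega}{\rho}\Big(\frac pq+it\Big)\]
exists, is positive, and does not depend on $p$ \cite[Theorem 1.3]{Ivr}. By (\ref{grad}), the following is the counterpart of the universality of Wolpert's constant.

\begin{conjecture}[Ivrii {\cite[Conjecture 2]{Ivr}}]
The number $C_q$ is the same for all $q$.
\end{conjecture}

We find $C_q$ in closed form.

\begin{theorem}\label{mt-q}
For every $q\geq1$,
\[C_q^2=\sqrt{\pi}\left(\frac{3(2\ln2-1)}{40}+\frac{1-\ln2}{12}\Big(1-\frac1{q^2}\Big)\right).\]
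In particular $C_q$ is strictly increasing in $q$, and the conjecture is false.
\end{theorem}

Numerically $C_1\approx0.2266$, $C_2\approx0.2921$ and $\lim_{q\to\infty}C_q\approx0.3109$.

The question whether the metric on $\sB_d$ is K\"ahler goes back to \cite{McM08}, and we know of no earlier answer. It has content only for $d\geq3$, because $\sB_d$ has complex dimension $d-1$.

\begin{theorem}\label{mt-k}
For every $d\geq3$, the \wep metric on $\sB_d$ is Hermitian but not K\"ahler. For $d\geq4$, no multiple of it by a smooth positive function is K\"ahler.
\end{theorem}

Theorem \ref{mt-q} is the vertical case of a formula for all non-tangential directions. For $\theta\in(0,\pi)$ let $\Delta_\theta(t)=(1+t)^2-4t\cos^2\theta$ and
\begin{align*}
A(\theta)&=\sin\theta\int_0^1\Big(\frac{t^2(1+t)}5+\frac{t(1-2t)\cos^2\theta}3\Big)\frac{dt}{\Delta_\theta(t)},\\
B(\theta)&=\frac{\sin^3\theta}9\int_0^1\frac{t(1+t)}{\Delta_\theta(t)}\,dt.
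\end{align*}

\begin{theorem}\label{mt-dir}
Let $p/q$ be a reduced fraction. Uniformly for $\theta$ in compact subsets of $(0,\pi)$,
\[\lim_{t\to0^+}\frac{\omega}{\rho}\Big(\frac pq+te^{i\theta}\Big)=C_q(\theta):=\left(\frac{3\sqrt\pi}4\Big(A(\theta)+(1-q^{-2})B(\theta)\Big)\right)^{1/2}.\]
\end{theorem}

Our argument resembles the method by which Wu \cite{Wu19} controls the gradient of the square root of the systole. He starts from Riera's exact formula \cite{Rie05}, which is a sum of positive terms. He bounds that sum by a single explicit integral, uniformly in the surface, and then integrates the gradient estimate along paths. There is no Fuchsian group here, and our first two steps use different tools. We start from a positive sum over inverse branches (Lemma \ref{l-formula}). We estimate it by a maximum principle (Lemma \ref{l-max}). The resulting bound is integrable at the scale of the degeneration, so we can pass to the limit and read off the constant. The idea of comparing $f_a$ with a limiting vector field is taken from \cite{Ivr}. Theorem \ref{mt-k} needs only the first of these steps.

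The last step, integration along paths as in \cite{Wu19}, shows that the dependence on $q$ is visible in the distance function. The ray $\tau_t=p/q+it$ has finite length as $t\to0$, so it defines a point of the completion of $\sB_2$, which we denote by $e^{2\pi ip/q}$.

\begin{theorem}\label{mt-dist}
Let $a_t=e^{2\pi i\tau_t}$. Then
\[\lim_{t\to0^+}\frac{\dist_{wp}(a_t,e^{2\pi ip/q})}{\sqrt{\sys(\tau_t)}}=4C_q.\]
\end{theorem}

\noindent\textbf{Plan of the paper.} Section \ref{np} recalls the metric and the results that we quote. Section \ref{s-formula} contains the exact formula and the maximum principle. The estimates near a cusp are in Section \ref{s-cusp}. They are applied in Section \ref{s-proofs} to prove Theorems \ref{mt-q}, \ref{mt-dir} and \ref{mt-dist}. Theorem \ref{mt-k} is proved in Section \ref{s-kahler}.

\section{Notations and Preliminaries}\label{np}

\subsection{Blaschke products}
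A point of $\sB_d$ is a map
\[f(z)=z\prod_{j=1}^{d-1}\frac{z+a_j}{1+\bar a_jz},\qquad |a_j|<1.\]
We identify the unit circle with $\mathbb{R}/2\pi\mathbb{Z}$, put $dm=dx/2\pi$, and write $f(e^{ix})=e^{iF(x)}$. Then $F'=zf'/f>1$ on the circle. Since $f(0)=0$, the mean value property shows that $m$ is $F$-invariant. Equivalently,
\begin{equation}\label{inv}
\sum_{F(x)=y}\frac1{F'(x)}=1\qquad\text{for all }y.
\end{equation}
The Lyapunov exponent of $f$ is $\lambda(f)=\int\ln F'\,dm$.

\subsection{The \wep metric}
Let $f_t$ be a smooth path with $f_0=f$. A dot denotes the derivative at $t=0$. There are circle homeomorphisms $h_t$, depending smoothly on $t$ in the uniform norm, such that $h_0=id$ and $h_t\circ F=F_t\circ h_t$. Set $\eta=\dot h$ and $\phi_t=\ln F_t'\circ h_t$. Differentiation gives
\begin{equation}\label{eta}
\sL\eta:=\eta\circ F-F'\eta=\dot F,\qquad \dot\phi=\frac{\dot F'+F''\eta}{F'}.
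\end{equation}
Iterating the first equation, we get the uniformly convergent series
\begin{equation}\label{series}
\eta=-\sum_{n\geq0}\frac{\dot F\circ F^n}{(F^{n+1})'}.
\end{equation}
The \wep norm is
\begin{equation}\label{def}
\|\dot f\|_{wp}^2=\frac3{16}\,\frac{\Var(\dot\phi)}{\lambda(f)},\qquad
\Var(\dot\phi)=\lim_{n\to\infty}\frac1n\int\Big(\sum_{j=0}^{n-1}\dot\phi\circ F^j\Big)^2dm.
\end{equation}
By \cite{McM08} (see also \cite[Section 2.2]{HLP24}), this is $\frac34$ times the second derivative of the Hausdorff dimension of the Julia set of the mating of $f_0$ and $f_t$. So our normalization agrees with \cite{Ivr}. The quadratic form (\ref{def}) is real-analytic on $\sB_d$. It does not change if each $f_t$ is conjugated by a rotation depending smoothly on $t$.

\subsection{Matings}\label{mating}
We use simultaneous uniformization for Blaschke products in the following local form; see \cite[Section 1]{Ivr} and \cite{HLP25}. Fix $f_0\in\sB_d$. For $f,g$ near $f_0$ there is a rational map $G_{f,g}$ with attracting fixed points $0$ and $\infty$, whose Julia set is a quasicircle. It is conformally conjugate to $f$ on the basin of $0$, and to $g|_{\{|z|>1\}}$ on the basin of $\infty$, compatibly with the markings. It depends holomorphically on $f$ and antiholomorphically on $g$, and $G_{f,f}=f$.

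The Julia sets move holomorphically with $G_{f,g}$. This gives conjugacies $h_{f,g}$ from $f_0$ on the unit circle to $G_{f,g}$ on its Julia set. The map $h_{f_0,g}$ is the boundary value of the conformal conjugacy defined on the unit disk, and $h_{f,f_0}$ is the boundary value of the one defined on its exterior.

\subsection{Small horoballs}
For $0<s<1$ and a reduced fraction $p/q$, let
\[U_{p/q}(s)=\{\tau;\ \im\tau>0,\ |q\tau-p|\leq s\sqrt{\im\tau}\}.\]
These horoballs are pairwise disjoint, and the pair $(p,q)$ realizes the systole on $U_{p/q}(s)$. The next result is needed only for Theorem \ref{mt-dist}.

\begin{theorem}[Ivrii {\cite[Theorem 1.2(b)]{Ivr}}]\label{ivrii}
There are constants $c>0$ and $s_*\in(0,1)$ such that $\omega\geq c\rho$ on every $U_{p/q}(s_*)$.
\end{theorem}

\section{The variance is a single integral}\label{s-formula}
The following lemma plays the role of Riera's formula. It is an instance of a known property of normalized potentials; see for example \cite{GKLM18}.

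\begin{lemma}\label{l-formula}
For every tangent vector $\dot f$ to $\sB_d$,
\[\|\dot f\|_{wp}^2=\frac3{16\lambda(f)}\int\sum_{F(x)=y}\frac{\dot\phi(x)^2}{F'(x)}\,dm(y)=\frac3{16\lambda(f)}\int\dot\phi^2\,dm.\]
\end{lemma}

\begin{proof}
The map $h_t$ sends $F^{-1}(y)$ onto $F_t^{-1}(h_t(y))$. So (\ref{inv}) for $F_t$ says that $\sum_{F(x)=y}e^{-\phi_t(x)}=1$ for all $t$. Differentiating, we get $\sum_{F(x)=y}\dot\phi(x)/F'(x)=0$. Hence $\int\dot\phi\cdot(g\circ F)\,dm=0$ for every continuous $g$. Since $m$ is invariant, the functions $\dot\phi\circ F^j$ are pairwise orthogonal and have equal norms. Therefore $\Var(\dot\phi)=\int\dot\phi^2dm$. The middle expression is obtained by changing variables.
\end{proof}

By (\ref{eta}), the only term of $\dot\phi$ which is not explicit is $\eta$. We will estimate it by the next lemma.

\begin{lemma}\label{l-max}
Let $\xi$ be a continuous function on the circle with $|\sL\xi|\leq K(F'-1)$. Then $|\xi|\leq K$.
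\end{lemma}

\begin{proof}
At a point $x$ where $|\xi|$ is maximal we have
\[F'(x)\|\xi\|_\infty\leq\|\xi\|_\infty+K(F'(x)-1),\]
and $F'(x)>1$.
\end{proof}

\section{Uniform estimates near a cusp}\label{s-cusp}
Fix a reduced fraction $p/q$ and a compact interval $I\subset\mathbb{R}$. Put $\alpha=2\pi p/q$. For $b\in I$ and small $\eps>0$, consider
\begin{equation}\label{family}
f(z)=e^{i(\alpha-2\eps b)}\,z\,\frac{r_\eps-z}{1-r_\eps z},\qquad r_\eps=\frac{1-\eps}{1+\eps}.
\end{equation}
A rotation conjugates this map to $f_a$ with $a=r_\eps e^{i(\alpha-2\eps b)}$. In this section the dot stands for $\eps\,\partial/\partial\eps$ with $b$ fixed. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $q$ and $I$. We write $L=\ln(1/\eps)$ and take $x\in(-\pi,\pi]$.

On the circle, for $x\neq0$,
\[F(x)=x+\alpha+D(x),\qquad D=k-2\eps b,\qquad k(x)=-2\arctan\Big(\eps\cot\frac x2\Big).\]
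Direct computation gives
\begin{equation}\label{k-id}
\dot F=\sin k-2\eps b,\qquad F'-1=k'=\frac{\eps}{\sin^2\frac x2+\eps^2\cos^2\frac x2},\qquad k'\sin x=-\sin k.
\end{equation}
In particular,
\begin{equation}\label{k-size}
k'\asymp\frac{\eps}{x^2+\eps^2},\qquad |k|+|D|\lesssim\frac{\eps}{|x|+\eps}.
\end{equation}
Let $Z(x)=-2(\cot\frac x2+b)$. For $|x|\geq\eps$ we have
\begin{equation}\label{k-exp}
D=\eps Z+O\Big(\frac{\eps^3}{|x|^3}\Big),\quad \dot F=\eps Z+O\Big(\frac{\eps^3}{|x|^3}\Big),\quad k'=\eps Z'+O\Big(\frac{\eps^3}{x^4}\Big).
\end{equation}

We now average over the rotation by $\alpha$. For a function $g$ on the circle, set
\[Mg(x)=\frac1q\sum_{j=0}^{q-1}g(x+j\alpha),\qquad Sg(x)=\frac1q\sum_{j=0}^{q-1}j\,g(x+j\alpha).\]
Then
\begin{equation}\label{avg}
Sg(x+\alpha)-Sg(x)=g(x)-Mg(x).
\end{equation}
The multiplication formula for the cotangent gives
\[Y(x):=MZ(x)=-2\Big(\cot\frac{qx}2+b\Big).\]
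Let $\Pi=\frac{2\pi}q\mathbb{Z}$ be the set of poles of $Y$, and $\Sigma$ be its set of zeros. All of them are simple. Each component of $\mathbb{R}\setminus\Sigma$ contains exactly one pole $x_*$, and on that component we define
\[\eta_0(x)=Y(x)\int_{x_*}^x\frac{dy}{Y(y)}.\]
We set $\eta_0=0$ on $\Sigma$. The function $\eta_0$ is $\frac{2\pi}q$-periodic, jointly continuous in $(x,b)$, and real-analytic off $\Sigma$. It satisfies
\begin{equation}\label{ode}
Y\eta_0'-Y'\eta_0=Y,\qquad \eta_0(x)=\frac x2+O(x^2).
\end{equation}
On either side of a point $\sigma\in\Sigma$, the integral defining $\eta_0$ equals $Y'(\sigma)^{-1}\ln|x-\sigma|$ plus an analytic function. Hence $|\eta_0''|\lesssim1/\dist(\cdot,\Sigma)$, and $\eta_0$ is \textsl{log-Lipschitz}, that is, its modulus of continuity is $O(t\ln(10/t))$ for $t\leq\pi$.

\begin{proposition}\label{p-eta}
We have $\|\eta-\eta_0\|_\infty\lesssim\eps L$.
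\end{proposition}

\begin{proof}
We correct $\eta_0$ to an approximate solution of $\sL\xi=\dot F$ and apply Lemma \ref{l-max}.

Choose $x_0>0$ with $\dist(\Sigma,\Pi)>4x_0$ for all $b\in I$. Let $\vartheta$ be a smooth $\frac{2\pi}q$-periodic function which vanishes within distance $2x_0$ of $\Pi$ and equals $1$ at distance at least $3x_0$ from $\Pi$. Then $\chi=-\vartheta\cdot SZ$ is smooth, and by (\ref{avg}),
\[\widetilde Z:=Z+\chi(\cdot+\alpha)-\chi=(1-\vartheta)Z+\vartheta Y.\]
Set
\[R=\eta_0'\widetilde Z-\eta_0Z'-Z.\]
Since $M\widetilde Z=MZ=Y$, equation (\ref{ode}) gives $MR=0$. Near $\Sigma$ we have $\eta_0'\widetilde Z=Y'\eta_0+Y$, which is log-Lipschitz. At $0$ the three terms of $R$ have polar parts $-2/x$, $-2/x$ and $4/x$, which cancel. At all other points $R$ is smooth. So $R$ and $SR$ are log-Lipschitz on the circle.

Let $\xi_1(x)=\eta_0(x+\eps\chi(x))$. We claim that
\begin{equation}\label{claim}
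\sL\xi_1-\dot F=\eps R+O(\eps Lk').
\end{equation}

Case (1): $|x|\leq\eps$. Here $\eps k'\asymp1$. Since $\xi_1(x)=O(\eps)$, every term in (\ref{claim}) is bounded, and the claim holds.

Case (2): $\eps\leq|x|\leq x_0$. The function $\xi_1$ is bounded, and equals $\eta_0$ within distance $2x_0$ of $\Pi$. Therefore
\[\xi_1(x+\alpha+D)=\eta_0(x)+\eta_0'(x)D+O(D^2).\]
Indeed, this is Taylor's formula if $|D|\leq x_0$, and it is trivial otherwise. By (\ref{k-size}), (\ref{k-exp}) and $\eta_0(x)=O(|x|)$,
\[\sL\xi_1-\dot F=\eta_0'D-\eta_0k'-\dot F+O(D^2)=\eps R+O(\eps^2/x^2).\]
The last error is $O(\eps k')$.

Case (3): $|x|\geq x_0$. Put $y=x+\eps\chi(x)$. Then
\[F(x)+\eps\chi(F(x))=y+\alpha+\eps\widetilde Z(y)+O(\eps^2).\]
We have $|\widetilde Z(y)|\lesssim\dist(y,\Sigma)$. So Taylor's formula and the bound on $\eta_0''$ give
\[\eta_0(y+\eps\widetilde Z(y))=\eta_0(y)+\eps(\eta_0'\widetilde Z)(y)+O(\eps^2).\]
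Both $\eta_0$ and, away from $0$, the product $\eta_0'\widetilde Z$ are log-Lipschitz. Hence
\begin{align*}
\xi_1(F(x))&=\eta_0(y)+\eps(\eta_0'\widetilde Z)(x)+O(\eps^2L),\\
F'(x)\xi_1(x)&=\eta_0(y)+\eps(\eta_0Z')(x)+O(\eps^2L).
\end{align*}
Since $\dot F=\eps Z+O(\eps^3)$ and $k'\geq\eps$, this finishes the proof of (\ref{claim}).

By (\ref{k-size}) and the log-Lipschitz property, $SR(F(x))-SR(x+\alpha)=O(Lk')$. Together with (\ref{avg}) and $MR=0$, this yields $\sL(SR)=R+O(Lk')$. Thus the function $\xi=\xi_1-\eps SR$ satisfies
\[|\sL(\xi-\eta)|=|\sL\xi-\dot F|\lesssim\eps L(F'-1).\]
Lemma \ref{l-max} gives $\|\xi-\eta\|_\infty\lesssim\eps L$. Finally, $\|\xi-\eta_0\|_\infty\lesssim\eps L$ by construction.
\end{proof}

We can now dominate the integrand in Lemma \ref{l-formula} and find its limit.

\begin{proposition}\label{p-limit}
Uniformly for $b\in I$,
\[\lim_{\eps\to0}\frac\pi\eps\int\dot\phi^2\,dm=\mathcal{I}_q(b):=\int_{-\pi}^{\pi}\Big(1-\eta_0(y)\cot\frac y2\Big)^2\frac{dy}{2\sin^2\frac y2}.\]
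\end{proposition}

\begin{proof}
Let $W=-k''/k'$. Differentiating the last two identities in (\ref{k-id}), we get
\[W=\frac{(1-\eps^2)k'\sin x}{2\eps},\qquad W\sin x=\cos k+\cos x.\]
We also have $F'\sin x=\sin x-\sin k$ and $F'\eta=\eta\circ F-\dot F$. So Proposition \ref{p-eta} gives
\[F'\Big(\eta-\frac{\sin x}2\Big)=N+O(\eps L),\qquad N:=\eta_0(x+k)-\frac{\sin x+\sin k}2.\]
By (\ref{eta}) we have $\dot\phi=\frac{k'}{F'}(\cos k-W\eta)$. Hence $\dot\phi=\Psi+\mathcal{E}$, where
\[\Psi=\frac{k'}{2F'}(\cos k-\cos x)-\frac{k'W}{F'^2}N,\qquad |\mathcal{E}|\lesssim\eps L\,\frac{|k'W|}{F'^2}.\]
The coefficient which appears here satisfies
\begin{equation}\label{coef}
\frac{k'W}{F'^2}=\Big(\frac{k'}{F'}\Big)^2\frac{(1-\eps^2)\sin x}{2\eps}=O\Big(\min\Big\{\frac{|x|}\eps,\frac{\eps}{|x|^3}\Big\}\Big).
\end{equation}
Splitting the integral at $|x|=\sqrt\eps$, we obtain
\begin{equation}\label{err}
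\int\mathcal{E}^2dm\lesssim L^2\eps^{3/2}=o(\eps).
\end{equation}

By (\ref{ode}), both $N$ and $\cos k-\cos x$ are $O(x^2+k^2)$. It follows from (\ref{k-size}) and (\ref{coef}) that
\[|\Psi|\lesssim k^2+k'x^2+\frac{|x|}\eps k^2+\min\Big\{\frac{|x|^3}\eps,\frac\eps{|x|}\Big\}\lesssim\frac\eps{|x|+\eps}.\]
Substitute $x=2\eps v$, so that $dm=\eps\,dv/\pi$. Then $\Psi^2\lesssim(1+|v|)^{-2}$, which is integrable on $\mathbb{R}$ and independent of $\eps$ and $b$.

Fix $v\neq0$ and let $\eps\to0$. Then $k\to y:=-2\arctan(1/v)$, so $v=-\cot\frac y2$. Moreover $k'/F'\to1$, and the coefficient (\ref{coef}) tends to $v$. Therefore
\[\Psi\to\frac{\cos y-1}2+\Big(\eta_0(y)-\frac{\sin y}2\Big)\cot\frac y2=\eta_0(y)\cot\frac y2-1.\]
Since $dv=dy/(2\sin^2\frac y2)$, the limit follows from dominated convergence and (\ref{err}). The same argument applies along any sequence $(\eps_n,b_n)\to(0,b)$, so the convergence is uniform on $I$.
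\end{proof}

\section{Proofs of Theorems \ref{mt-q}, \ref{mt-dir} and \ref{mt-dist}}\label{s-proofs}
We begin by evaluating $\mathcal{I}_q(b)$. Write
\[\mu=i-b=|\mu|e^{i\theta},\qquad\text{so that}\quad|\mu|\sin\theta=1,\quad b=-|\mu|\cos\theta.\]

\begin{lemma}\label{l-int}
We have $\mathcal{I}_q(b)=8\pi q|\mu|^3\big(A(\theta)+(1-q^{-2})B(\theta)\big)$.
\end{lemma}

\begin{proof}
In the variable $u=-\cot\frac{qy}2$ we have $Y=2(u-b)$ and $\eta_0(y)=E(u)/q$, where
\[E(u)=2(u-b)T(u),\qquad T'(u)=\frac1{(u-b)(1+u^2)},\qquad T(\pm\infty)=0.\]
The function $E$ does not depend on $q$.

For $y_j=y+2\pi j/q$ put $c_j=\cot\frac{y_j}2$, where $0\leq j<q$. Differentiating the identity $\sum_jc_j=-qu$ three times in $y$, we get
\begin{gather*}
\sum_j(1+c_j^2)=q^2(1+u^2),\qquad \sum_j(1+c_j^2)c_j=-q^3(1+u^2)u,\\
\sum_j(1+c_j^2)(3c_j^2+1)=q^4(1+u^2)(3u^2+1).
\end{gather*}
Thus the weights $(1+c_j^2)/(q^2(1+u^2))$ add up to $1$. With respect to them, $c_j/q$ has mean $-u$ and variance $\frac13(1-q^{-2})$. Also $du=\frac q2(1+u^2)dy$. Summing the integrand of $\mathcal{I}_q(b)$ over the points $y_j$ therefore gives
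\begin{equation}\label{fold}
\mathcal{I}_q(b)=q\int_{\mathbb{R}}\Big((1+uE)^2+\frac{1-q^{-2}}3E^2\Big)du.
\end{equation}

Let $\zeta_r=b+r\mu$ for $0\leq r\leq1$. We have $T(u)=-\im\int_0^1\frac{dr}{u-\zeta_r}$ for $u\neq b$, because the two sides have the same derivative and vanish at $\pm\infty$. Since $\im\mu=1$, it follows that
\[E=-2\im\int_0^1\frac{r\mu}{u-\zeta_r}\,dr,\qquad 1+uE=-2\im\int_0^1\frac{r\mu\zeta_r}{u-\zeta_r}\,dr.\]
For $\zeta,\zeta'$ in the upper half plane,
\[\int_{\mathbb{R}}\frac{du}{(u-\zeta)(u-\zeta')}=0,\qquad\int_{\mathbb{R}}\frac{du}{(u-\zeta)(u-\overline{\zeta'})}=\frac{2\pi i}{\zeta-\overline{\zeta'}}.\]
The function $(u-\zeta_r)^{-1}$ has $L^2$-norm $\sqrt{\pi/r}$, which is integrable in $r$. So Fubini's theorem gives, for every bounded function $g$ on $[0,1]$,
\[\int_{\mathbb{R}}\Big(2\im\int_0^1\frac{g(r)\,dr}{u-\zeta_r}\Big)^2du=4\pi\int_0^1\!\!\int_0^1\re\frac{i\,g(r)\overline{g(s)}}{r\mu-s\bar\mu}\,dr\,ds.\]
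We apply this with $g=r\mu$ and $g=r\mu\zeta_r$, using $\zeta_r=|\mu|(re^{i\theta}-\cos\theta)$. The results are
\begin{align*}
\int E^2du&=4\pi|\mu|\sin\theta\int_0^1\!\!\int_0^1\frac{rs(r+s)}{(r+s)^2-4rs\cos^2\theta}\,dr\,ds,\\
\int(1+uE)^2du&=4\pi|\mu|^3\sin\theta\int_0^1\!\!\int_0^1\frac{rs\big(rs(r+s)+(r+s-4rs)\cos^2\theta\big)}{(r+s)^2-4rs\cos^2\theta}\,dr\,ds.
\end{align*}
By symmetry each double integral is twice the integral over $s\leq r$. Substitute $s=tr$ and integrate in $r$. This yields
\[\int E^2du=24\pi|\mu|^3B(\theta),\qquad\int(1+uE)^2du=8\pi|\mu|^3A(\theta).\]
The lemma now follows from (\ref{fold}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-dir}]
The parameter $\tau$ of the map (\ref{family}) is given by
\[\tau-\frac pq=\frac1{2\pi}\Big(-2\eps b+i\ln\frac{1+\eps}{1-\eps}\Big)=\frac{\eps\mu}\pi+O(\eps^3),\]
and likewise $\dot\tau=\eps\mu/\pi+O(\eps^3)$. If $I$ is large enough, these parameters cover all points close to $p/q$ in a given non-tangential sector. Moreover $\arg(\tau-p/q)-\arg\mu\to0$. We have
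\[\rho^2|\dot\tau|^2=\sys(\tau)\frac{|\dot\tau|^2}{(\im\tau)^2}\sim q\sqrt{\frac\eps\pi}\,|\mu|^3.\]

Next, (\ref{k-id}) gives
\[F'=(1+\eps)\,\frac{\sin^2\frac x2+\eps\cos^2\frac x2}{\sin^2\frac x2+\eps^2\cos^2\frac x2}.\]
For $\gamma>0$, the mean of $\ln(\sin^2\frac x2+\gamma^2\cos^2\frac x2)$ is $2\ln\frac{1+\gamma}2$. Hence
\[\lambda(f)=2\ln(1+\sqrt\eps)-\ln(1+\eps)\sim2\sqrt\eps.\]
Combining Lemma \ref{l-formula}, Proposition \ref{p-limit} and Lemma \ref{l-int}, we obtain
\[\omega^2|\dot\tau|^2\sim\frac{3\sqrt\eps}{32\pi}\,\mathcal{I}_q(b)=\frac34\,q\sqrt\eps\,|\mu|^3\big(A(\theta)+(1-q^{-2})B(\theta)\big).\]
All these asymptotics are uniform for $b\in I$. Dividing by $\rho^2|\dot\tau|^2$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-q}]
Take $\theta=\frac\pi2$ in Theorem \ref{mt-dir}. Then $\Delta_\theta(t)=(1+t)^2$, and
\begin{align*}
A_0&:=A\Big(\frac\pi2\Big)=\frac15\int_0^1\frac{t^2\,dt}{1+t}=\frac{2\ln2-1}{10},\\
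B_0&:=B\Big(\frac\pi2\Big)=\frac19\int_0^1\frac{t\,dt}{1+t}=\frac{1-\ln2}9.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The limiting vector field at $p/q$ is a $q$-fold cover of the one at $0/1$, as observed in \cite{Ivr}. This accounts for the first term in (\ref{fold}). However, the factor $\cot\frac y2$ in Proposition \ref{p-limit} does not descend under the covering. Its variance along the fibers gives the second term, and this is why the conjecture fails. A trace of universality remains in the tangential directions: as $\theta\to0$ we have $A(\theta)\to\frac\pi{60}$ and $B(\theta)\to0$, so $C_q(\theta)^2\to\pi^{3/2}/80$ for every $q$.
\end{remark}

To pass to distances, we compare the other directions with the vertical one.

\begin{lemma}\label{l-angle}
For all $\theta\in(0,\pi)$ we have $C_q(\theta)\geq C_q\sin\theta$.
\end{lemma}

\begin{proof}
Put $s=\sin\theta$. Since $\Delta_\theta(t)\leq(1+t)^2$, we have $B(\theta)\geq B_0s^3$. Furthermore,
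\[\frac{A(\theta)}s-A_0=\cos^2\theta\int_0^1\frac{t(2t^2-5t+5)}{15(1+t)\Delta_\theta(t)}\,dt\geq0.\]
Let $B_1=(1-q^{-2})B_0$. As $A_0>0.038>B_0\geq B_1$, we get
\[A_0s+B_1s^3-(A_0+B_1)s^2=s(1-s)(A_0-B_1s)\geq0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-dist}]
On the vertical ray, $\sqrt{\sys(\tau_t)}=(q^2t)^{1/4}$ and $\omega\sim C_q(q^2t)^{1/4}/t$. Integrating from $0$ to $t$ shows that the upper limit in the theorem is at most $4C_q$.

For the lower bound, let $\theta=\arg(\tau-p/q)$ and consider on $U_{p/q}(s_*)$ the function
\[\Lambda(\tau)=\big(q^2|\tau-p/q|\big)^{1/4}=(\sin\theta)^{1/4}\sqrt{\sys(\tau)}.\]
Its gradient has norm
\[\|\nabla\Lambda\|_{wp}=\frac{\Lambda}{4|\tau-p/q|\,\omega}=(\sin\theta)^{5/4}\frac{\rho}{4\omega}.\]
Fix $\kappa\in(0,1)$. Where $(\sin\theta)^{5/4}\leq c/C_q$, Theorem \ref{ivrii} bounds this norm by $1/(4C_q)$. The remaining angles lie in a compact subset of $(0,\pi)$, and there we use Theorem \ref{mt-dir} and Lemma \ref{l-angle}. So there exists $s_0\in(0,s_*)$ such that
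\begin{equation}\label{lip}
\|\nabla\Lambda\|_{wp}\leq\frac1{4\kappa C_q}\qquad\text{on }U_{p/q}(s_0).
\end{equation}

Let $0<t'<t$ be small. Take a path in $\sB_2$ from $a_t$ to $a_{t'}$, and lift it from $\tau_t$ for as long as the lift stays in $U_{p/q}(s_0)$. Suppose first that the lift never leaves this horoball. The integer translates of the horoball are disjoint, so the lift ends at $\tau_{t'}$. By (\ref{lip}), the length of the path is at least
\[4\kappa C_q\big(\sqrt{\sys(\tau_t)}-\sqrt{\sys(\tau_{t'})}\big).\]
If the lift does leave, then (\ref{grad}) and Theorem \ref{ivrii} show that the length is at least $4c(\sqrt{s_0}-\sqrt{\sys(\tau_t)})$. For small $t$ this exceeds the previous bound. We conclude by letting $t'\to0$, then $t\to0$, and then $\kappa\to1$.
\end{proof}

\section{The K\"ahler condition in higher degree}\label{s-kahler}
For a tangent vector $v$ to $\sB_d$, we denote the functions in (\ref{eta}) by $\eta_v$ and $\dot\phi_v$. Let $J$ be the complex structure of $\sB_d$. Let $\sH$ be the Hilbert transform on the circle, so that $\sH e^{inx}=-i\sgn(n)e^{inx}$. The next lemma is the analogue of a familiar description of the complex structure on universal Teichm\"uller space \cite{NV90}.

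\begin{lemma}\label{l-J}
For every tangent vector $v$ we have $\dot\phi_{Jv}=\sH\dot\phi_v$.
\end{lemma}

\begin{proof}
Let $v$ be based at $f_0$. With the notation of Section \ref{mating}, define a function on the unit circle by
\[\Phi_{f,g}(z)=\ln\frac{wG_{f,g}'(w)}{G_{f,g}(w)}-\ln\frac{zf_0'(z)}{f_0(z)},\qquad w=h_{f,g}(z).\]
We take the branch which is small for $f,g$ near $f_0$. Along a path through $f_0$ we have $\Phi_{f_t,f_t}=\phi_t-\phi_0$. Hence $\dot\phi_v=\psi^-_v+\psi^+_v$, where $\psi_v^-$ and $\psi_v^+$ are the derivatives of $\Phi$ in direction $v$ with respect to $f$ and $g$. The first is complex linear in $v$, and the second is antilinear.

The map $h_{f_0,g}$ extends to a conformal conjugacy on the unit disk which fixes $0$. It preserves zeros and critical points together with their multiplicities. So $\exp\Phi_{f_0,g}$ extends to a holomorphic function on the disk with value $1$ at $0$. By the maximum principle this extension is uniformly close to $1$. Thus $\Phi_{f_0,g}$ extends holomorphically and vanishes at $0$, and $\psi_v^+$ has only positive frequencies. The same argument outside the disk shows that $\psi_v^-$ has only negative frequencies. Therefore
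\[\dot\phi_{Jv}=i\psi_v^--i\psi_v^+=\sH\dot\phi_v.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-k}]
The Hilbert transform is a skew-adjoint isometry on functions of mean zero. By Lemmas \ref{l-formula} and \ref{l-J}, the metric is Hermitian, with fundamental form
\[\Omega(v,w)=\langle Jv,w\rangle_{wp}=\frac3{16\lambda(f)}\int\sH\dot\phi_v\cdot\dot\phi_w\,dm.\]
We compute $d\Omega$ at the point $z^d$.

As real coordinates we use the real and imaginary parts of the non-constant coefficients of $Q(z)=\prod_j(1+\bar a_jz)$. Then $F(x)=d\cdot x-2\arg Q(e^{ix})$. We identify a tangent vector $v$ at $z^d$ with the function $\partial_vF$, and extend it to a constant vector field in these coordinates. The complexified tangent space has the basis $e_n=e^{inx}$, where $0<|n|<d$. By (\ref{eta}) and (\ref{series}), at $z^d$ we have
\begin{equation}\label{center}
\dot\phi_v=\frac{v'}d,\qquad\eta_v(x)=-\sum_{n\geq0}d^{-n-1}v(d^nx).
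\end{equation}
In particular the metric is positive definite there, and $\Omega(e_j,e_k)=0$ unless $j+k=0$.

At a general point, $\dot\phi_v=\partial_v\ln F'+F''\eta_v/F'$. The factor $F''$ vanishes at $z^d$, and by (\ref{series}) the function $\eta_v$ depends continuously on the point in the uniform norm. So $\dot\phi_v$ is differentiable at $z^d$ in that norm, and
\[\partial_u\dot\phi_v-\partial_v\dot\phi_u=\frac{u''\eta_v-v''\eta_u}d.\]
By Jensen's inequality, $\lambda$ attains its maximum $\ln d$ at $z^d$, so its differential vanishes there. Now $d\Omega(u,v,w)$ is the cyclic sum of $\partial_u\Omega(v,w)$. Using the skew-adjointness of $\sH$, we get
\begin{equation}\label{domega}
d\Omega(u,v,w)=-\frac3{16d^2\ln d}\sum_{\mathrm{cyclic}}\int(u''\eta_v-v''\eta_u)\,\sH w'\,dm.
\end{equation}
Extend both sides to be complex trilinear. By (\ref{center}),
\[P(j,k,l):=\int e_j''\,\eta_{e_k}\,\sH e_l'\,dm=j^2|l|\sum_{\substack{n\geq0\\ j+l+kd^n=0}}d^{-n-1}.\]
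For $(u,v,w)=(e_j,e_k,e_l)$, the sum in (\ref{domega}) is the alternating sum of $P$ over the six permutations of $(j,k,l)$.

Let $d\geq3$ and take the triple $(1,-1,d-1)$. If the middle index is $1$ or $d-1$, then $j+l\geq0$ and $P=0$. If the middle index is $-1$, then $j+l=d$ and only $n=1$ contributes. The alternating sum is therefore $d^{-2}\big((d-1)-(d-1)^2\big)$, and
\[d\Omega(e_1,e_{-1},e_{d-1})=\frac{3(d-1)(d-2)}{16d^4\ln d}\neq0.\]
So the metric is not K\"ahler.

Let $d\geq4$ and take the triple $(1,2,-3)$. Its entries add up to zero, so only $n=0$ contributes, and $P(j,k,l)=j^2|l|/d$ for each permutation. The alternating sum is $\pm d^{-1}$ times the Vandermonde determinant of $1,2,3$. Hence $d\Omega(e_1,e_2,e_{-3})\neq0$. On the other hand, $\Omega$ vanishes on every pair of these three vectors. For any smooth positive function $\varphi$ it follows that, at $z^d$,
\[d(\varphi\Omega)(e_1,e_2,e_{-3})=\varphi\cdot d\Omega(e_1,e_2,e_{-3})\neq0.\qedhere\]
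\end{proof}

\begin{remark}
The arguments above do not decide whether $\sB_d$ is geodesically convex, or whether $\sB_2$ is negatively curved. The convergence in Theorem \ref{mt-dir} is proved for each fixed $q$, and we make no claim that it is uniform in $q$.
\end{remark}

\end{document}
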